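\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\defproblem}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\[1mm]\textbf{Input:} #2\\[1mm]\textbf{#3:} #4\end{minipage}}\par\medskip}

\begin{document}
\title{Subexponential Algorithms for Metric Dimension\\ and Their Two Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \MD{} one looks for a smallest set of vertices such that every vertex of the graph is determined by its distances to this set.
The problem is NP-hard for constant pathwidth (Li and Pilipczuk) and for treewidth two (Benoit).
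We show that in both cases it can be solved in time $2^{O(n^{1-\varepsilon})}$ for some $\varepsilon>0$.
This is part of a dichotomy. Let $\C$ be a minor-closed class, and consider the graphs that are a bounded number of vertex deletions away from $\C$.
If $\C$ excludes a Halin graph and a \emph{triple tree} (three binary trees glued along their leaves), then such an algorithm exists for every number of deletions.
Otherwise, under the Exponential Time Hypothesis, seven deletions already rule out time $2^{o(n/\log^2 n)}$.
\end{abstract}

\section{Introduction}
A vertex $s$ of a connected graph $G$ \emph{resolves} a pair $\{x,y\}$ of vertices if $\dist(s,x)\ne\dist(s,y)$.
A set resolves a pair if one of its elements does, and it is \emph{resolving} if it resolves every pair of distinct vertices.
Its elements are called \emph{landmarks}. \MD{} is the problem of finding a smallest resolving set.

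The problem goes back to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}.
It is polynomial on trees and outerplanar graphs, and NP-hard on planar graphs~\cite{Diaz}.
For treewidth, Bonnet and Purohit~\cite{BP} proved W[1]-hardness, and Li and Pilipczuk~\cite{LP} proved NP-hardness at pathwidth $24$.
Recently, Benoit~\cite{Benoit} proved NP-hardness at treewidth two and pathwidth five; see also~\cite{COS}.
The known algorithms on tree decompositions need a further assumption, such as bounded diameter~\cite{Foucaud}, chordality~\cite{BDP}, or bounded treelength and degree~\cite{BFGR}.

These results leave open whether small separators alone are of any real use for \MD.
Under the Exponential Time Hypothesis (ETH), general graphs admit no $2^{o(n)}$-time algorithm~\cite{BIT}.
Benoit's reduction has quadratic size, so it excludes only time $2^{o(\sqrt n)}$.
We know of no published subexponential algorithm even for series-parallel graphs or for constant pathwidth.
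We give such algorithms, and we identify the structures that obstruct them.

Let $H_d$ be the complete binary tree of depth $d$ together with a path through its leaves from left to right. Up to taking minors, these are the Halin graphs.
The \emph{triple tree} $T_d$ consists of three copies of the complete binary tree of depth $d$, with corresponding leaves identified.
For a class $\C$, let $\C^{+k}$ be the class of graphs that can be turned into a member of $\C$ by deleting at most $k$ vertices.

\begin{theorem}\label{thm:main}
Let $\C$ be a minor-closed class of graphs.
\begin{enumerate}
\item[(a)] If $\C$ excludes some $H_d$ and some $T_d$, then for every $k$ there is $\varepsilon>0$ such that \MD{} can be solved in time $2^{O(n^{1-\varepsilon})}$ on $n$-vertex graphs of $\C^{+k}$.
\item[(b)] Otherwise, \MD{} cannot be solved in time $2^{o(n/\log^2 n)}$ on $\C^{+7}$, unless the ETH fails.
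\end{enumerate}
\end{theorem}

Both families have unbounded pathwidth and treewidth at most three, and their members contain $K_4$ as a minor for $d\geq 3$. This gives the following.

\begin{corollary}\label{cor:main}
For every $k$ there is $\varepsilon>0$ such that \MD{} can be solved in time $2^{O(n^{1-\varepsilon})}$ on graphs of pathwidth at most $k$, and on graphs that are $k$ deletions away from treewidth two.
The latter include series-parallel graphs and graphs with a feedback vertex set of size $k$.
Under the ETH, no such $\varepsilon$ exists for graphs that are seven deletions away from treewidth three.
\end{corollary}

Thus the complexity of \MD{} separates bounded pathwidth from bounded treewidth, although the problem is NP-hard for both. The dependence of $\varepsilon$ on the class cannot be avoided.

\begin{theorem}\label{thm:pw}
Under the ETH, for every $h\geq2$, \MD{} cannot be solved in time $2^{O(n^{1-1/h})}$ on graphs of pathwidth $h+O(1)$.
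\end{theorem}

Two questions remain open. The value of $\varepsilon$ that we obtain is very small, and we do not know the optimal one even for series-parallel graphs.
Also, Theorem~\ref{thm:main} does not classify the classes in case (b) when no deletions are allowed; treewidth three is an example.

The algorithm rests on the fact that few landmarks matter from far away.
In Section~\ref{sec:base} we show that every resolving set contains $O(n/r^{\varepsilon})$ landmarks that leave only local work for the others: every remaining pair is resolved from distance $O(r)$.
This is the main technical contribution of the paper.
The landmarks of a small piece of the graph that are needed outside of it form an antichain with respect to their distances to the boundary of the piece.
We prove that an antichain of almost linear size forces $H_d$ or $T_d$ as a minor.
Once the few important landmarks are guessed, the rest is solved by recursion on a tree decomposition in Section~\ref{sec:local}.

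For the lower bound, Section~\ref{sec:sat} rewrites a formula so that its incidences are described by a logarithmic number of shifts.
Section~\ref{sec:md} realizes these shifts with gadgets built from either $H_d$ or $T_d$.

Several ideas come from earlier work. The antichain condition is the description of extreme points in tropical convexity~\cite{DS}.
Grouping vertices by their distances to a bag is taken from~\cite{BFGR,Foucaud}.
The assembly of the two minors is similar in spirit to the work of Dang and Thomas on graphs of large pathwidth~\cite{Dang}.
The lower bound uses forced landmarks as in~\cite{BP,LP}, and the device of Li and Pilipczuk~\cite{LP} by which a pair is resolved only if the middle one of three routes is the shortest.

\section{Preliminaries}
Graphs are finite, undirected and unweighted, and input graphs are connected. We write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$.
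We fix one shortest path between every two vertices, breaking ties by a tiny generic perturbation of the edge lengths.
Then the fixed paths that start at one vertex form a tree, and two fixed paths intersect in a subpath or not at all.

We use four known results.
Graphs that exclude a fixed planar minor have bounded treewidth~\cite{RS}.
For fixed $w$, a graph of treewidth $w$ has a rooted binary tree decomposition of width at most $3w+2$ and depth $O(\log n)$, computable in polynomial time~\cite{BH}.
Under the ETH, \textsc{3-SAT} with $m$ clauses cannot be solved in time $2^{o(m)}$~\cite{IPZ}.
Finally, every permutation of $\{0,\dots,2^p-1\}$ is a composition of $2p-1$ permutations, computable in polynomial time, each of which changes only one fixed bit position~\cite{Benes}.

The next lemma is standard.

\begin{lemma}\label{lem:pieces}
Fix $w$. Let $G$ be a connected $n$-vertex graph of treewidth at most $w$, and let $1\le r\le n$.
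Then $V(G)$ can be partitioned into a set $Z$ of size $O(n/r)$ and $O(n/r)$ \emph{pieces}.
Every piece $C$ satisfies $|C|\le r$ and $|N(C)|\le 2w+2$, and any two of its vertices are at distance at most $2r$.
\end{lemma}
\begin{proof}
Take a rooted binary tree decomposition of width $w$ with $O(n)$ nonempty bags.
Mark $O(n/r)$ nodes, including the root, so that every component of the unmarked forest has at most $r/(w+1)$ nodes.
Close the marked set under lowest common ancestors. There are now $O(n/r)$ unmarked components, each adjacent to at most two marked nodes.
Let $Z$ be the union of the marked bags. Each component of $G-Z$ lies within one unmarked component, and we choose one of its neighbors in $Z$.
A piece is the union of all components of $G-Z$ that agree in these two choices.
\end{proof}

\section{Reduction from Metric Dimension to Local Resolving Set}\label{sec:base}
Call $R\subseteq S$ a \emph{$\rho$-base} of $S$ if the following holds: whenever $s\in S$ resolves a pair $\{x,y\}$ that $R$ does not resolve, both $x$ and $y$ are within distance $\rho$ of $s$.
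Our intermediate problem receives a base as advice.

\defproblem{Local Resolving Set}{A connected graph $G$, a set $R\subseteq V(G)$, and an integer $\rho\geq1$.}{Task}{Find a resolving set that is no larger than any resolving set having $R$ as a $\rho$-base.}

In this section we fix $d\ge1$ and a connected graph $G$ that contains neither $H_d$ nor $T_d$ as a minor.
As $H_d$ is planar, the treewidth of $G$ is at most some $w=w(d)$. Hidden constants depend only on $d$. Our goal is the following lemma.

\begin{lemma}\label{lem:base}
There is $\varepsilon=\varepsilon(d)>0$ such that for $1\le r\le n$, every set $S\subseteq V(G)$ has a $4r$-base of size $O(n/r^{\varepsilon})$.
\end{lemma}

\subsection{Construction of the split sets}
Fix vertices $b_0,\dots,b_k$ with $1\le k\le 2w+1$. Define $\varphi\colon V(G)\to\mathbb Z^k$ by
\[\varphi_j(v)=\dist(b_j,v)-\dist(b_0,v).\]
Along an edge, each $\varphi_j$ changes by at most two.
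A set of vertices is an \emph{antichain} if no two distinct elements $s,s'$ satisfy $\varphi(s)\le\varphi(s')$ coordinatewise.

Let $P_j(s)$ be the fixed path from $b_j$ to $s$. For a nonempty vertex set $A$, let $e_j(A)$ be the last vertex common to all $P_j(s)$ with $s\in A$.
The \emph{leg} $P_j(A)$ is the fixed path from $b_j$ to $e_j(A)$.
The \emph{region} $\Reg(A)$ is the union of the subpaths of $P_j(s)$ from $e_j(A)$ to $s$, over all $s\in A$ and $0\le j\le k$.
It is a connected subgraph containing $A$, and it can only shrink when $A$ shrinks. Let $\|A\|$ be its number of vertices.

We say that $(A,B)$ is \emph{$(j,j')$-separated} if for all $a\in\Reg(A)$ and $b\in\Reg(B)$, both $\varphi_j(b)-\varphi_j(a)$ and $\varphi_{j'}(a)-\varphi_{j'}(b)$ exceed $2\max(\|A\|,\|B\|)$.
This property passes to subsets of $A$ and $B$.
A singleton is \emph{$0$-split}. A set is \emph{$(h+1)$-split} if it is the union of two $h$-split sets that are $(j,j')$-separated for some $j,j'$.

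\begin{lemma}\label{lem:chain}
Let $m\ge1$ be an integer and let $P\subseteq\mathbb Z^k$ consist of pairwise incomparable points.
Suppose that for any two points $p,p'$ of $P$, one of the vectors $p-p'$ and $p'-p$ has all coordinates at most $m$. Then $|P|\le(2km)^k$.
\end{lemma}
\begin{proof}
Order $P$ by the sum of coordinates. If $p$ precedes $p'$, then $p_j\le p'_j+km$ for every $j$.
We show by induction on $\ell$ that a sequence of pairwise incomparable points of $\mathbb Z^\ell$ with this property has at most $(2km)^\ell$ elements.
Suppose that it has at least two. The first point $p$ and the last point $p'$ satisfy $p'_j<p_j$ for some $j$.
So the $j$-th coordinate of every point lies in $[p_j-km,\,p_j+km)$.
For each of these $2km$ values, delete this coordinate and apply induction.
\end{proof}

\begin{lemma}\label{lem:split}
For every $h$ there is $\varepsilon_h>0$ such that every antichain $A$ without an $h$-split subset has size $O_h(\|A\|^{1-\varepsilon_h})$.
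\end{lemma}
\begin{proof}
For $h=0$ the set is empty, and we take $\varepsilon_0=1$. Let $h\geq1$, $r=\|A\|$ and $\sigma=\lceil r^{1/(k+2)}\rceil$.
Apply Lemma~\ref{lem:pieces} to the graph $\Reg(A)$ with piece size $\sigma$.
We partition $A$ into $O(r/\sigma)$ parts. The elements of $Z$ form singleton parts.
For $s$ in a piece $C$ and each $j$, record the last vertex outside $C$ on the path from $e_j(A)$ to $s$, or record that there is none.
The elements of $C$ with the same records form one part. The region of such a part lies in $C\cup N(C)$, so it has at most $\sigma'=\sigma+2w+2$ vertices.

By induction, the parts without an $(h-1)$-split subset contain $O(r\sigma^{-\varepsilon_{h-1}})$ elements in total.
In every other part, choose an $(h-1)$-split subset and one of its elements.
Suppose that two chosen elements $s,s'$ satisfy $\varphi_j(s')>\varphi_j(s)+6\sigma'$ and $\varphi_{j'}(s)>\varphi_{j'}(s')+6\sigma'$ for some $j,j'$.
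Then the two subsets are $(j,j')$-separated and their union is $h$-split, a contradiction.
So Lemma~\ref{lem:chain} applies with $m=6\sigma'$, and there are only $O(\sigma^k)$ such parts.
They contain $O(\sigma^{k+1})$ elements. The lemma follows with $\varepsilon_h=\varepsilon_{h-1}/(k+2)$.
\end{proof}

\subsection{Construction of the minors}
\begin{lemma}\label{lem:minor}
Let $h^*=2+4d(d+2)$. There is no $(k^2h^*)$-split set in $G$.
\end{lemma}

We prove the lemma by contradiction. Such a set is the leaf set of a complete binary tree, in which each inner node is colored by its pair $(j,j')$.
For each color, consider the largest depth of a subdivided complete binary subtree whose branching nodes all have this color.
By induction, the sum of these depths is at least the depth of the tree.
So we may pass to an $h^*$-split subset in which all nodes use the same pair $(j,j')$.

We identify each \emph{node} with its set of leaves, and we order the leaves from left to right.
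Renumber the sources so that $b_j,b_0,b_{j'}$ become $b_1,b_2,b_3$, and write $\delta_x(v)=\dist(b_x,v)$.
From now on only these three legs are used. Separation says the following.
\begin{enumerate}
\item[(S)] Let $A$ and $B$ be disjoint nodes with $A$ to the left of $B$, and let $a\in\Reg(A)$ and $b\in\Reg(B)$.
Then $\delta_1-\delta_2$ and $\delta_2-\delta_3$ are both larger at $b$ than at $a$, by more than $2\max(\|A\|,\|B\|)$.
In particular, $\dist(a,b)>\max(\|A\|,\|B\|)$.
\end{enumerate}
If $z$ lies on $P_x(s)$, the triangle inequality gives $(\delta_x-\delta_y)(z)\le(\delta_x-\delta_y)(s)$ for every $y$. Together with (S), this has two consequences.
\begin{enumerate}
\item[(D1)] If $s<s'$ are leaves and $x<y$, then $P_x(s)$ and $P_y(s')$ are disjoint.
In particular, the three legs of an inner node are pairwise disjoint.
\item[(D2)] If $A$ is to the left of $B$, then $P_1(s)$ and $P_2(s)$ avoid $\Reg(B)$ for all $s\in A$, and $P_2(s')$ and $P_3(s')$ avoid $\Reg(A)$ for all $s'\in B$.
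\end{enumerate}
The third leg of $A$ may still run through the region of $B$. The first claim limits this.

\begin{claim}\label{cl:avoid}
Let $\Pi$ be a shortest path and let $B$ be a node of height at least $d+1$. Some descendant $d+1$ levels below $B$ has a region disjoint from $\Pi$.
\end{claim}
\begin{proof}
Suppose that for each such descendant $B_i$ there is a vertex $\pi_i\in\Pi\cap\Reg(B_i)$.
For any node $A$, the vertices $\pi_i$ with $B_i\subseteq A$ are within distance $\|A\|$ of each other. By (S), the other vertices $\pi_{i'}$ are farther from them.
As $\Pi$ is a shortest path, the former are consecutive along $\Pi$.
So the order of the $\pi_i$ on $\Pi$ is the leaf order of a plane drawing of the tree below $B$.

Define a path $Z_i$ as follows. Walk along $P_2(B_i)$ from $b_2$ until the first vertex of $\Pi\cup\Reg(B_i)$.
If this vertex is not on $\Pi$, continue inside $\Reg(B_i)$ until $\Pi$ is first reached. Let $z_i\in\Pi$ be the last vertex of $Z_i$.

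We show that no $\pi'=\pi_{i'}$ with $i'\neq i$ lies on the subpath of $\Pi$ between $z_i$ and $\pi_i$. Put $\sigma=\|B_i\|$.
If $z_i\in\Reg(B_i)$, this subpath is shorter than $\sigma$, and we are done by (S).
Otherwise $z_i$ lies on $P_2(s)$ for $s\in B_i$. Since $\dist(s,\pi_i)\le\sigma$, a vertex $\pi'$ on the subpath would satisfy
\[\delta_2(\pi')+\dist(\pi',\pi_i)\le\delta_2(z_i)+\dist(z_i,\pi_i)\le\delta_2(\pi_i)+2\sigma.\]
Then $(\delta_x-\delta_2)(\pi')\ge(\delta_x-\delta_2)(\pi_i)-2\sigma$ for both $x=1$ and $x=3$, contradicting (S).

Keep every second $B_i$ in the order along $\Pi$, that is, one from each pair of siblings.
The corresponding $z_i$ are distinct and appear on $\Pi$ in the same order as the $\pi_i$.
By (D2), the legs $P_2(B_i)$ branch according to the tree of nodes, and each avoids the regions of the other $B_{i'}$.
As the $z_i$ are distinct, no two of the kept paths $Z_i$ reach $\Pi$ before they branch.
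Their union therefore contains a subdivided complete binary tree of depth $d$ that meets $\Pi$ exactly in its leaves, in a plane order.
This gives an $H_d$ minor, a contradiction.
\end{proof}

We now grow the minors from the bottom up, using versions of them with three \emph{terminals}.
Let $T^\circ_0=H^\circ_0=K_{1,3}$, with its leaves as terminals.
The graph $T^\circ_{h+1}$ consists of two copies of $T^\circ_h$ and three new terminals, where the $x$-th new terminal is adjacent to the $x$-th terminal of both copies.
The terminals of $H^\circ_h$ are called left, root and right.
The graph $H^\circ_{h+1}$ consists of two copies of $H^\circ_h$, a new root adjacent to both roots, and an edge from the right terminal of the first copy to the left terminal of the second.
The two remaining old terminals are its left and right terminals.
Clearly $T_h$ is a minor of $T^\circ_h$, and $H_h$ is a minor of $H_h^\circ$.

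Let $\Gamma$ be a connected graph with three terminals that has $K_{1,3}$ as a rooted minor. Here \emph{rooted} means that the branch sets of the terminals contain the terminals of $\Gamma$.
The \emph{profile} of $\Gamma$ consists of four numbers.
The first is the largest $h$ such that $T_h^\circ$ is a rooted minor.
The other three, one for each terminal, are the largest $h$ such that $H_h^\circ$ is a rooted minor with this terminal as the root.
The \emph{rank} of $\Gamma$ is the sum of the four numbers.

\begin{claim}\label{cl:rank}
For every node $I$ of height at least $2+h(d+2)$ there is a subgraph $\Gamma(I)$ of $\Reg(I)$ with terminals $e_1(I),e_2(I),e_3(I)$ that has rank at least $h$ and meets the three legs of $I$ only in these terminals.
\end{claim}
\begin{proof}
Let $h=0$. Take a leaf $s\in I$ that is neither the first nor the last one, and let $\Gamma(I)$ be the union of the three paths from $e_x(I)$ to $s$.
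By (D1), $P_x(I)$ avoids $P_y(s)$ for $y\ne x$. So the terminals have degree one in $\Gamma(I)$, and the claim holds.

Let $h\geq1$, and let $A'$ and $B'$ be the left and right child of $I$.
By Claim~\ref{cl:avoid} and (D2), there is a descendant $B$, $d+1$ levels below $B'$, whose region avoids the three legs of $A'$.
Symmetrically, there is a descendant $A$ of $A'$ whose region avoids the three legs of $B'$.
The legs of $A$ extend those of $A'$ inside $\Reg(A')$, so they also avoid $\Reg(B)$. Likewise the legs of $B$ avoid $\Reg(A)$.

Induction gives disjoint graphs $\Gamma(A)$ and $\Gamma(B)$ of rank at least $h-1$.
Let $A_x$ be the part of $P_x(A)$ from $e_x(I)$ to $e_x(A)$, and define $B_x$ in the same way.
Let $\Gamma(I)$ be the union of $\Gamma(A)$, $\Gamma(B)$ and these six paths. It meets the legs of $I$ only in its terminals.
We show that the six paths contain one of two patterns. In each pattern the listed subgraphs are disjoint and use each of the nine terminals once.
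\begin{enumerate}
\item[(T)] Three trees, each joining a terminal of $\Gamma(I)$, one of $\Gamma(A)$ and one of $\Gamma(B)$.
\item[(H)] One such tree and three paths, which join $\Gamma(I)$ to $\Gamma(A)$, $\Gamma(A)$ to $\Gamma(B)$, and $\Gamma(B)$ to $\Gamma(I)$, from terminal to terminal.
\end{enumerate}
Follow each $B_y$ from $e_y(B)$ until it first meets a path $A_x$; we say that it \emph{lands} on $A_x$. This happens at $e_y(I)$ at the latest.
If the three paths land on different $A_x$, we have (T).
If exactly two land on the same $A_x$, delete the part of $A_x$ between the two landing points, and we have (H).
The same argument applies with $A$ and $B$ exchanged.

In the remaining case, all $B_y$ land on one path, and all $A_x$ land on one path.
By (D1), $B_3$ can only meet $A_3$, and $A_1$ can only meet $B_1$. Hence $B_1$ lands on $A_3$, and $A_3$ lands on $B_1$.
The intersection $A_3\cap B_1$ is a path. Together with the two initial segments that land on it, it contains a path $W$ from $e_3(A)$ to $e_1(B)$.
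This path avoids $A_1,A_2,B_2,B_3$. By (D1), the tree $A_2\cup B_2$ and the paths $A_1,W,B_3$ form (H).

Either pattern links the terminals of $\Gamma(I)$ to those of $\Gamma(A)$ by disjoint paths; in (H), one of these paths passes through $\Gamma(B)$.
The same holds with $A$ and $B$ exchanged. Match the terminals according to these linkages.
Then the profile of $\Gamma(I)$ is coordinatewise at least the profiles of $\Gamma(A)$ and $\Gamma(B)$.
If these two profiles differ, the rank of $\Gamma(I)$ exceeds the smaller of the two ranks.
If they are equal, then (T) increases the first number, and (H) increases the number of the terminal that belongs to the tree.
In both cases the rank is at least $h$.
\end{proof}

Claim~\ref{cl:rank}, applied to the root with $h=4d$, yields a profile in which some number is at least $d$.
So $G$ has $H_d$ or $T_d$ as a minor. This contradiction proves Lemma~\ref{lem:minor}.

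\subsection{Size bound of the base}
\begin{proof}[Proof of Lemma~\ref{lem:base}]
Apply Lemma~\ref{lem:pieces} to $G$. For a piece $C$, let $R_C$ be a minimal subset of $S\cap C$ that resolves every pair of vertices outside $C$ that $S\cap C$ resolves.
Each $s\in R_C$ has a pair $\{x,y\}$ outside $C$ that no other element of $R_C$ resolves, say with $\dist(s,x)<\dist(s,y)$.
Assign to $s$ a vertex of $N(C)$ on a shortest path from $s$ to $x$.

Write $N(C)=\{b_0,\dots,b_k\}$ and let $Q$ be the set of elements assigned to $b_0$. Put $\varphi_0=0$.
We claim that $Q$ is an antichain. If $s,s'\in Q$ are distinct and $\varphi(s')\ge\varphi(s)$, then the pair of $s$ satisfies
\begin{align*}
\dist(s',y)-\dist(s',b_0)&=\min_j\big(\varphi_j(s')+\dist(b_j,y)\big)\ge\dist(s,y)-\dist(s,b_0)\\
&>\dist(b_0,x)\ge\dist(s',x)-\dist(s',b_0).
\end{align*}
So $s'$ also resolves this pair, a contradiction. If $k=0$, this shows $|Q|\le1$.
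Otherwise, group the elements $s\in Q$ by the last vertices outside $C$ on the paths $P_0(s),\dots,P_k(s)$.
There are $O(1)$ groups, and their regions lie in $C\cup N(C)$.
Lemmas~\ref{lem:split} and~\ref{lem:minor} give $|Q|=O(r^{1-\varepsilon})$ for some $\varepsilon=\varepsilon(d)\in(0,1]$. Hence $|R_C|=O(r^{1-\varepsilon})$.

Let $R$ consist of $S\cap Z$, all sets $R_C$, and one vertex from each nonempty set $S\cap C$. Then $|R|=O(n/r^\varepsilon)$.
Suppose that $s\in S$ resolves a pair $\{x,y\}$ that $R$ does not resolve. Then $s$ lies in a piece $C$, and one of the two vertices, say $x$, lies in $C$ too.
For $e\in R\cap C$ we have $\dist(e,y)=\dist(e,x)\le2r$ and $\dist(s,e)\le2r$. So $x$ and $y$ are within distance $4r$ of $s$.
\end{proof}

\section{Algorithm for Local Resolving Set}\label{sec:local}
\begin{lemma}\label{lem:local}
For fixed $w$, \textsc{Local Resolving Set} can be solved in time $n^{O(\rho^{6w+6}\log n)}$ on graphs of treewidth at most $w$.
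\end{lemma}
\begin{proof}
Take a rooted tree decomposition of depth $O(\log n)$, with nonempty bags $X_t$ of size at most $3w+3$, in which every inner node has two children.
Let $C_t$ be the set of vertices that occur only in the subtree of $t$.
For a node $t$ with children $t_1,t_2$, write $C_i=C_{t_i}$. Then $C_t$ is the disjoint union of $C_1$, $C_2$ and $C_t\cap X_t$, and $N(C_i)\subseteq X_t$.

The \emph{type} of a vertex is its vector of distances to $X_t$.
Two vertices of $C_i$ of the same type have the same distance to every vertex outside $C_i$.
The vertices within distance $2\rho$ of $X_t$ have at most $\theta=(3w+3)(4\rho+1)^{3w+3}$ types.

We describe a procedure that receives a node $t$ and a set $\D$ of pairs. It either fails or returns a subset of $C_t$ that resolves all pairs of $\D$.
At a leaf it uses brute force. At an inner node it tries every set $R'\subseteq C_t$ of size at most $2\theta+3w+3$ and every set $Y\subseteq C_1\times C_2$ of size at most $\theta^2$.
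It distributes the pairs of $\D$ not resolved by $R'$ as follows.
\begin{itemize}
\item A pair with no vertex in $C_1$ goes to $\D_2$.
\item A pair $\{x,y\}$ with $x\in C_1$ and $y\in C_2$ goes to $\D_2$ if $Y$ contains some $(x,y')$ where $y'$ has the type of $y$.
\item All other pairs go to $\D_1$.
\end{itemize}
It then calls itself on $(t_1,\D_1)$ and $(t_2,\D_2)$, and takes the union of $R'$ and the two answers. It returns the smallest union found.

We run the procedure at the root, with the pairs not resolved by $R$, and add $R$ to the answer. If it fails, we output $V(G)$.
The output is a resolving set, and the running time is $n^{O(\theta^2\log n)}$.

Let $S$ be a resolving set with $\rho$-base $R$. We prove the following by induction; at the root it gives the lemma.
\emph{If $R\subseteq R^+\subseteq S$, and every pair of $\D$ is resolved by $S\cap C_t$ but not by $R^+$, then the procedure returns at most $|(S\cap C_t)\setminus R^+|$ vertices.}

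This is clear at a leaf. At an inner node, put $S'=(S\cap C_t)\setminus R^+$.
Let $R'$ contain $S'\cap X_t$ and, for $i=1,2$, one vertex of each type that occurs among the vertices of $S'\cap C_i$ within distance $\rho$ of $X_t$.
Suppose that $s\in S\cap C_i$ resolves a pair of $\D$ with no vertex in $C_i$.
As $R$ is a $\rho$-base, $s$ is within distance $\rho$ of $X_t$, so $R'$ resolves the pair as well.
Thus every pair left by $R'$ is resolved by $S\cap C_i$ for some $i$ such that the pair has a vertex in $C_i$.
Only the pairs between $C_1$ and $C_2$ can be sent to the wrong side.

Call $(x,y)\in C_1\times C_2$ \emph{open} if $\{x,y\}\in\D$ and $S\cap C_1$ does not resolve it.
Whether $S\cap C_1$ resolves such a pair depends only on $x$ and the type of $y$.
Let $Y$ contain one open pair for each combination of $x$ and the type of $y$ that occurs. With this choice, $S\cap C_i$ resolves all pairs of $\D_i$.

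It remains to bound $|Y|$. An open pair is resolved by $S$ but not by $R$, so $\dist(x,y)\le2\rho$, and both vertices are within distance $2\rho$ of $X_t$.
Let $(x,y)$ and $(x',y')$ be open, where $x,x'$ have the same type and so do $y,y'$. No vertex outside $C_1$ resolves $\{x,x'\}$. For $s\in S\cap C_1$ we have
\[\dist(s,x)=\dist(s,y)=\dist(s,y')=\dist(s,x').\]
Since $S$ is resolving, $x=x'$. Hence $|Y|\le\theta^2$, and induction with $R^+\cup R'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $d$ so that $\C$ excludes both $H_d$ and $T_d$. The graphs $H_{d+k}$ and $T_{d+k}$ contain $k+1$ disjoint copies of $H_d$ and $T_d$, respectively, so $\C^{+k}$ excludes both.
Let $w$ and $\varepsilon$ be the constants of Section~\ref{sec:base} for $d+k$, and put $r=\lceil n^{1/(6w+7)}\rceil$.
Try all sets $R$ of the size given by Lemma~\ref{lem:base}, solve \textsc{Local Resolving Set} with $\rho=4r$, and return the smallest answer.
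One of these sets is a base of an optimal solution. The running time is
\[2^{O((n/r^\varepsilon)\log n+r^{6w+6}\log^2n)},\]
which is $2^{O(n^{1-\varepsilon'})}$ for some $\varepsilon'>0$.
\end{proof}

\section{Reduction from 3-SAT to Shifted SAT}\label{sec:sat}
The lower bound goes through the following problem, in which all numbers are nonnegative integers.

\defproblem{Shifted SAT}{A CNF formula with nonempty clauses. The clauses have distinct labels $(t,a)$, where $t\in\{0,1,2\}$ is the \emph{channel} and $a$ is the \emph{address}.
The variables are partitioned into \emph{groups}, and the variables of a group have distinct \emph{indices}.
Each group $\gamma$ has a nonempty set of channels, and an \emph{offset} $o(\gamma,t)$ for each of them.
The variable of $\gamma$ with index $i$ occurs exactly in the clauses $(t,i+o(\gamma,t))$, where $t$ is a channel of $\gamma$. All these clauses exist, and the occurrence is negative exactly when $t=1$.}{Question}{Is the formula satisfiable?}

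\begin{lemma}\label{lem:sat}
A \textsc{3-SAT} instance with $m$ clauses can be transformed in polynomial time into an equivalent \textsc{Shifted SAT} instance with $O(\log m)$ groups, indices $O(m)$, and addresses and offsets $O(m\log m)$.
\end{lemma}
\begin{proof}
Give every occurrence its own variable, and join the copies of a variable by a cycle of implications.
After flipping some variables, every variable has exactly two positive occurrences and one negative occurrence.
Number the variables and clauses from zero. Give the positive occurrences of variable $v$ the numbers $3v$ and $3v+2$, and the negative one the number $3v+1$.
The occurrences in clause $c$ get distinct \emph{targets} in $\{3c,3c+1,3c+2\}$. Let $L=O(m)$ be a power of two larger than all numbers and targets.

Extend the map from numbers to targets to a permutation and decompose it by~\cite{Benes}. Add a last step that moves each target to $3c$.
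Every occurrence now has positions $x_1,\dots,x_\ell$, with $\ell=O(\log m)$, that lead from its number to $3c$.
For each $j<\ell$, distinct occurrences have distinct positions $x_j$, and $x_{j+1}-x_j$ takes at most three values.

To an occurrence we associate the sequence of clause labels $(j\bmod2,\;jL+x_j)$ for $j=1,\dots,\ell$.
If it is the positive occurrence $3v+t$, we put the label $(t,3v+t)$ in front.
The first clause of the sequence contains the original literal.
Thus the original variables form one group, in which $v$ has index $3v$ and the offsets are $0$, $L+1$ and $2$.

Of two consecutive clauses in a sequence, exactly one is in channel $1$. We add a new variable that occurs negatively in this clause and positively in the other one.
Its index is the position in the earlier clause. Its offsets are determined by $j$ and $x_{j+1}-x_j$, or by $t$ for the labels put in front.
This gives $O(\log m)$ groups. Eliminating the new variables by resolution restores the formula.
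\end{proof}

\section{Reduction from Shifted SAT to Metric Dimension}\label{sec:md}
We give two versions of the reduction, the \emph{$H$-version} and the \emph{$T$-version}. They differ only in one gadget.
Let $N=\beta^h$ exceed all indices, addresses and offsets. We take $\beta=2$ and $N=O(m\log m)$, except in the proof of Theorem~\ref{thm:pw}.

\subsection{Construction of the selector gadgets}
A \emph{cell} contains a path $e^-e^0e^+$. A \emph{clause cell} has one more vertex $f$, adjacent to $e^-$ and $e^+$.
A \emph{variable cell} instead has two more paths of length three from $e^-$ to $e^+$.
Their four internal vertices are the \emph{choices} of the cell. A choice has \emph{value} $0$ if it is adjacent to $e^-$, and value $1$ if it is adjacent to $e^+$.

Split $\{0,\dots,N-1\}$ recursively into $\beta$ equal intervals, and let $\mu(I)$ be the average of the elements of an interval $I$.
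The \emph{$(\lambda,\kappa)$-tree} joins each interval $I$ to each of its children $I'$ by a path of length $\lambda|I|+\kappa(\mu(I')-\mu(I))$. We use $\kappa\in\{-4,0,4\}$.
The depth of leaf $i$ is $\kappa i$ plus a constant. Two leaves with lowest common ancestor $I$ are at distance between $2(\lambda-|\kappa|/2)|I|$ and $4(\lambda+|\kappa|/2)|I|$.

Let $J\subseteq\{0,\dots,N-1\}$ be nonempty. A \emph{selector} on $J$ has three terminals $\tau^-,\tau^0,\tau^+$ and one cell for each $i\in J$, all of the same kind.
In its trees we keep only the paths from the root to the leaves in $J$.
It contains the \emph{middle tree}, a $(20,0)$-tree with root $\tau^0$ and leaves $e_i^0$. The rest depends on the version.
\begin{itemize}
\item In the $T$-version we add a $(6,4)$-tree with root $\tau^-$ and leaves $e_i^-$, and a $(6,-4)$-tree with root $\tau^+$ and leaves $e_i^+$.
\item In the $H$-version we add a path of length $4N$ from $\tau^-$ to $\tau^+$, on which $e_i^-,e_i^0,e_i^+$ are the vertices at positions $4i+1$, $4i+2$, $4i+3$.
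\end{itemize}
The \emph{frame} is the selector without the non-leaf vertices of the middle tree.

\begin{lemma}\label{lem:selector}
In a selector the following hold.
\begin{enumerate}
\item[(a)] A path of the middle tree between two leaves is longer than their distance in the frame.
\item[(b)] For some $D^-,D^0,D^+=O(N)$, the distances from $\tau^-,\tau^0,\tau^+$ to $e_i^-,e_i^0,e_i^+$ are $D^-+4i$, $D^0$ and $D^+-4i$, respectively.
These shortest paths are unique, up to using $f$ instead of $e^0$ in clause cells on the way.
Every shortest path from a terminal to a vertex of cell $i$ starts with the corresponding one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
If the two leaves have lowest common ancestor $I$, the path in (a) has length at least $40|I|$. Their distance in the frame is at most $32|I|+2$.

For (b), note that every vertex of a cell is within distance two of each of $e^-,e^0,e^+$.
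In the $T$-version, moving from cell $i'$ to cell $i$ takes at least $8|i-i'|+8$ steps, while reaching cell $i'$ first saves at most $4|i-i'|$.
In the $H$-version, the statements for $\tau^\pm$ follow from (a). A path from $\tau^0$ through $e^0_{i'}$ needs at least three more steps to reach a cell $i\ne i'$.
\end{proof}

\subsection{Construction of the graph}
Let $M=CN$ and $K=CM$ for a large constant $C$. We create seven \emph{apices} $q,p_0,p_1,p_2,c_0,c_1,c_2$. The vertices $q$ and $p_t$ are the \emph{poles}.

For each channel $t$, take a selector with one clause cell for each address in this channel. Its terminal $\tau^0$ is $c_t$.
Join $\tau^-$ to $q$ and $\tau^+$ to $p_t$ by paths, so that along the frame the vertex $e^0_a$ is at distance $M+4a$ from $q$ and $M-4a$ from $p_t$.
The \emph{core} consists of these three frames and six paths. Its diameter is $O(M)$.

For each group $\gamma$, take a selector with one variable cell for each index in this group.
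We attach it by paths called \emph{connectors}: one from $\tau^+$ to $q$ and, for each channel $t$ of $\gamma$, one from $\tau^-$ to $p_t$ and one from $\tau^0$ to $c_t$.
Put $\omega=4o(\gamma,t)$ if $t\neq1$, and $\omega=4o(\gamma,t)+2$ if $t=1$.

Let $s$ be a choice of value $\xi$ in cell $i$. By Lemma~\ref{lem:selector}, its distances to $\tau^-,\tau^0,\tau^+$ in the selector are $D^-+4i+1+\xi$, $D^0+2$ and $D^+-4i+2-\xi$.
A \emph{route} from $s$ follows the unique shortest path to a terminal and then a connector. If the connector ends in $c_t$, the route continues down the middle tree to a leaf.
We choose the lengths of the connectors so that the routes from $s$ have the following lengths:
\begin{equation}\label{eq:routes}
\text{to $q$: } K-4i-\xi+3,\qquad \text{to $p_t$: } K+4i+\xi+2\omega,\qquad \text{to each $e_a^0$ in channel $t$: } K+M+\omega .
\end{equation}
Every connector then has length between $K-O(N)$ and $K+O(M)$. Let $G_0$ be the graph built so far.

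The \emph{anchors} are the poles and the vertices $e^-,e^+$ of all clause cells. We obtain $G$ by attaching two pendant leaves to every anchor.
The budget $k^*$ is the number of anchors plus the number of variables.

For $\beta=2$, a clause selector has $O(N\log N)$ vertices. A variable selector with its connectors has $O(m\log m+N)$ vertices, since its indices are $O(m)$.
Hence $G$ has $O(m\log^2m)$ vertices.

\subsection{Soundness of the reduction}
\begin{lemma}\label{lem:dist}
Shortest paths between core vertices stay in the core.
A shortest path from a choice to a core vertex is a route followed by a path in the core.
The routes to the poles are the unique shortest paths between their ends.
\end{lemma}
\begin{proof}
A path that leaves the core and returns to it either stays in one middle tree or uses at least two connectors.
In both cases it is not a shortest path, by Lemma~\ref{lem:selector}(a) and because $K$ is much larger than $M$.

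Follow a shortest path from a choice until it first meets the core. It uses either one connector or at least three.
Three are too many, as the route to $q$ followed by a path in the core is shorter. With one connector, the path is a route.

Finally, a route to a pole has length $K+O(N)$. By~\eqref{eq:routes}, reaching this pole from the end of any other route takes at least $K+2M-O(N)$ steps in total.
\end{proof}

\begin{lemma}\label{lem:clause}
No anchor resolves the pair $\{e^0,f\}$ of a clause cell.
A choice $s$ resolves it if and only if giving the value of $s$ to its variable satisfies this clause.
\end{lemma}
\begin{proof}
In the core, $e^0$ and $f$ have the same neighbors. This proves the first statement.

Let the clause be $(t,a)$, and let $s$ have value $\xi$ and lie in cell $i$ of group $\gamma$.
A path that enters the core in another channel has to pass through $q$, so by Lemma~\ref{lem:dist} we may ignore it.
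If $t$ is not a channel of $\gamma$, both vertices are reached through $q$, and the pair is not resolved.

Otherwise let $g=K+M+\omega$ and $u=4(i-a)+\xi+\omega$. By~\eqref{eq:routes}, both vertices are reached through $p_t$ in $g+u$ steps and through $q$ in $g+3-u$ steps.
Through the middle tree, $e^0$ is reached in $g$ steps and $f$ in $g+2$ steps. Hence
\[\dist(s,e^0)=g+\min(0,u,3-u),\qquad \dist(s,f)=g+\min(2,u,3-u).\]
These differ exactly when $u\in\{1,2\}$. This means that $a=i+o(\gamma,t)$, and that $\xi=1$ if $t\ne1$ and $\xi=0$ if $t=1$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ has a resolving set of size at most $k^*$, then the formula is satisfiable.
\end{lemma}
\begin{proof}
The set contains one of the two leaves at each anchor. It also contains a choice of each variable cell, since no other vertex resolves the two choices of value $0$.
This uses up the budget. By Lemma~\ref{lem:clause}, the values of the selected choices satisfy every clause.
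\end{proof}

\subsection{Minors of the graph}
\begin{lemma}\label{lem:class}
Let $\beta=2$. After deleting the seven apices, $G$ is a minor of some $H_D$ in the $H$-version, and of some $T_D$ in the $T$-version.
\end{lemma}
\begin{proof}
Both families contain disjoint copies of their smaller members. So it suffices to consider one selector with some pendant paths attached.
Embed its binary tree of intervals into a much deeper complete binary tree, keeping the order of the leaves.
Do this so that every edge becomes a long path and every leaf keeps a deep complete subtree below it.
In $H_D$ or $T_D$ this gives all the paths of the selector with room to spare, and the unused subtrees provide the pendant paths.
Each cell is replaced by a deep member of the same family, attached at three vertices. It remains to find a variable cell there, since a clause cell is a minor of it.

In a deep triple tree, contract the upper levels of the three trees to $e^-,e^0,e^+$. This leaves a large subdivided $K_{3,\ell}$, which contains the cell as a minor.

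In a deep $H_\ell$, let $e^0$ be the root. Take a deep subtree disjoint from the leftmost and the rightmost branch, with first leaf $z$ and last leaf $z'$.
Contract the leaf path up to $z$ into $e^-$, and the leaf path from $z'$ on into $e^+$.
The two outer branches give the edges $e^-e^0$ and $e^0e^+$. The tree path and the leaf path between $z$ and $z'$ give the two paths of length three.
\end{proof}

\subsection{Completeness of the reduction}
\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then $G$ has a resolving set of size $k^*$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment and select, in each variable cell, a choice with the assigned value. Let $\Lambda$ consist of these choices and the anchors.
We first show that $\Lambda$ is resolving in $G_0$. Call a vertex \emph{identified} if $\Lambda$ resolves it from every other vertex of $G_0$.
If $z$ lies on a shortest path between two elements of $\Lambda$, then any vertex not resolved from $z$ lies on a shortest path between the same elements, at the same position.
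We use this in four steps.

\emph{The core.} In a clause cell, $e^0$ and $f$ are the only common neighbors of the anchors $e^-$ and $e^+$. They are resolved from each other by Lemma~\ref{lem:clause}, so both are identified.
Every other core vertex lies on a shortest path from $q$ to some $e^-_a$, or from $p_t$ to some $e_a^+$.
These paths are unique up to identified vertices, so the whole core is identified.

\emph{Routes to the poles.} By Lemma~\ref{lem:dist}, all vertices on the routes from the selected choices to the poles are identified.

\emph{Routes to the clauses.} Let $s$ be a selected choice whose variable occurs in a clause $(t,a)$. In the notation of Lemma~\ref{lem:clause} we have $0\le u\le3$.
Let $e=e_a^+$ if $u\ge2$, and $e=e^-_a$ if $u\le1$. Through either pole, the anchor $e$ is reached in at least $g+1$ steps.
Through another leaf of the middle tree, it is reached in at least $g+3$ steps.
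So the route from $s$ to $e^0_a$, extended by one edge, is a shortest path from $s$ to $e$.
Any other shortest path consists of a route to a pole and a path in the core, and these vertices are already identified. Hence the whole route is identified.

\emph{The remaining vertices.} Every variable occurs in each channel of its group, and every clause is nonempty.
So the previous steps cover all of $G_0$, except for the two choices on the unused path of each variable cell.
These are at distance two and three from the selected choice of their cell. Choices of other cells are at distance at least four from it.
Thus $\Lambda$ is resolving in $G_0$.

Now replace each anchor in $\Lambda$ by one of its pendant leaves. The new set has size $k^*$ and still resolves all pairs in $G_0$.
Let $\ell$ be the unselected leaf at an anchor $a$. The selected leaf at $a$ resolves $\ell$ from every vertex except the neighbors of $a$ in $G_0$.
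Such a neighbor $z$ lies on a shortest path between two elements of $\Lambda$, by the first two steps.
By the triangle inequality, one of these elements $v$ satisfies $\dist(v,z)\le\dist(v,a)$. In particular $v\neq a$.
So $v$, or the leaf that replaced it, is closer to $z$ than to $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Each family is a chain in the minor order, so $\C$ contains all $H_d$ or all $T_d$. Use the corresponding version of the reduction.
By Lemmas~\ref{lem:sat}, \ref{lem:sound}, \ref{lem:class} and~\ref{lem:complete}, it maps a \textsc{3-SAT} instance with $m$ clauses to an equivalent instance in $\C^{+7}$ with $n=O(m\log^2m)$ vertices.
An algorithm with running time $2^{o(n/\log^2n)}$ would therefore solve \textsc{3-SAT} in time $2^{o(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Use the $H$-version with $h$ fixed and $\beta$ as small as possible, so that $N=O(m\log m)$. Lemmas~\ref{lem:sound} and~\ref{lem:complete} hold for every $\beta\geq 2$.
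Keep the apices in every bag, and sweep each selector from left to right while keeping the $h$ current ancestors in its middle tree.
This gives a path decomposition of width $h+O(1)$.
Each of the $O(\log m)$ selectors has $O(h\beta N)$ vertices, so $n=m^{1+1/h}(\log m)^{O(1)}$. Hence $n^{1-1/h}=o(m)$, and the theorem follows.
\end{proof}

\end{document}
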